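\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{geometry}
\usepackage{mathpazo}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\TV}{\mathrm{TV}}

\title{A short proof of the near critical asymptotics\\ in the frozen Erd\H{o}s--R\'enyi graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the frozen Erd\H{o}s--R\'enyi graph, components containing a cycle absorb trees at a rate reduced by a factor $p$. Let $X_p$ be the scaling limit of their total size in the critical window. Viau proved that $X_p(t)-(1+p)t$ tends to $0$ almost surely when $p>0$, and converges exponentially fast to a stationary law when $p=0$. We give short proofs of both theorems, based on two exact identities for the $3/2$-stable density. The argument also identifies the stationary law: it is the law of the midpoint of a stable bridge.
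\end{abstract}

\section{Introduction}

This note concerns the \textit{frozen Erd\H{o}s--R\'enyi graph} of Contat and Curien \cite{CC}, a random graph process in which no component ever has more than one cycle. Fix $p\in[0,1]$, start from $n$ isolated vertices, and examine independent uniform edges one after the other:
\begin{itemize}
\item an edge with both endpoints in tree components is added;
\item an edge with both endpoints in unicyclic components is rejected;
\item an edge between a tree and a unicyclic component is added with probability $p$.
\end{itemize}
The vertices of the unicyclic components are called frozen. The case $p=\frac12$ encodes parking on Cayley trees \cite{CC}, and for $p=1$ the trees are those of the classical random graph. The supercritical phase is studied by Krapivsky \cite{Krapivsky} and by Haas and Viau \cite{HV}. We refer to R\'ath, Sz\H{o}ke and Yeo \cite{RSY} for the related mean-field frozen percolation and for a recent account of the literature.

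As for the classical graph \cite{Aldous}, the critical window corresponds to $\frac n2+\frac t2n^{2/3}$ examined edges, with $t\in\R$. The number of frozen vertices, divided by $n^{2/3}$, then converges to a non-decreasing c\`adl\`ag process $X_p$. It is a pure jump Markov process, started from $0$ at time $-\infty$, with jump kernel
\begin{equation}\label{kernel}
\mathbf n_p(t,x,dy)=\frac{p_1(t-x-y)}{p_1(t-x)}\,(y+2px)\,\frac{dy}{2\sqrt{2\pi y^3}},\qquad y>0.
\end{equation}
Here $p_1$ is the density of the centred stable law with L\'evy measure $(2\pi)^{-1/2}y^{-5/2}\mathbf 1_{y>0}\,dy$, namely
\begin{equation}\label{airy}
p_1(u)=-\frac{\e^{u^3/12}}{2}\Big(u\,\Ai(u^2/4)+2\,\Ai'(u^2/4)\Big).
\end{equation}
See \cite{CC} for $p=\frac12$ and \cite{Thesis} for general $p$. Like \cite{Viau}, we take this description of $X_p$ as our starting point.

Contat and Curien conjectured that $X_p(t)/t\to1+p$ in probability. Viau \cite{Viau} settled the conjecture by proving two stronger theorems, and our purpose is to give simpler proofs of both.

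\begin{theorem}[Viau]\label{thm1}
For every $p\in(0,1]$,
$$X_p(t)-(1+p)t\xrightarrow[t\to+\infty]{a.s.}0 .$$
\end{theorem}

\begin{theorem}\label{thm2}
The Markov process $Y(t):=X_0(t)-t$ is positive Harris recurrent, and its unique invariant probability measure is
\begin{equation}\label{mu}
\mu(dx)=\frac{2^{2/3}}{p_1(0)}\,p_1(x)\,p_1(-x)\,dx .
\end{equation}
There are $C,\gamma>0$ such that for all $t>0$,
$$\big\|\PP(Y(t)\in\cdot)-\mu\big\|_{\TV}\leq C\e^{-\gamma t}
\qquad\text{and}\qquad
\mu\big(\{x:|x|\geq t\}\big)\leq C\e^{-t^3/6}.$$
The first bound also holds when $Y$ is started from any $x\in\R$, with $C$ depending on $x$.
\end{theorem}

In \cite[Theorem 1.2]{Viau} the measure $\mu$ is not identified, and the tail bound is $C\e^{-ct^3}$ for some $c>0$. The value $1/6$ is suggested there in a remark, and \eqref{mu} shows that it is sharp on both sides. Note that $\mu$ is the law at time $1$ of the stable bridge of length $2$ from $0$ to $0$.

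The only earlier proofs we know are those of \cite{Viau}. For $p>0$, a preliminary bound $X_p(t)\geq(1+\epsilon)t$ is first obtained from a Poisson construction, a monotonicity property of ratios of $p_1$ and several integral estimates. The compensator of $X_p$ is then approximated, using a second order expansion of $p_1$, and compared with sub- and supersolutions of differential equations. For $p=0$, a Foster--Lyapunov inequality is checked by estimating the generator in three regions.

We keep the general plan of \cite{Viau}: a martingale followed by a pathwise argument for $p>0$, and a Lyapunov function for $p=0$. The simplification is that the relevant integrals against \eqref{kernel} can be computed exactly. For $p>0$ this gives explicit positive local martingales, valid on the whole state space, so that the preliminary bound and the integral estimates are not needed. For $p=0$ it gives the law of the trajectory, from which we read off the invariant measure and the Lyapunov inequality. Apart from classical facts on stable laws and martingales, we only use Harris' ergodic theorem.

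Section \ref{sec:prelim} contains the exact computations. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:pos} and \ref{sec:zero}. Section \ref{sec:compl}, which is not needed for these proofs, adds a rate of convergence to Theorem \ref{thm1} and extends that theorem to the kernels \eqref{kernel} with $p>1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two identities for $p_1$}

We use the following classical facts, see \cite[Chapter 2]{Zolotarev}. The density $p_1$ is positive and smooth, $p_1$ and $p_1'$ are bounded, and
\begin{equation}\label{laplace}
\Phi(\lambda):=\int_\R\e^{-\lambda u}p_1(u)\,du=\exp\Big(\frac{(2\lambda)^{3/2}}{3}\Big),\qquad\lambda>0 .
\end{equation}
As $x\to+\infty$,
\begin{equation}\label{tails}
p_1(x)\sim\frac{x^{-5/2}}{\sqrt{2\pi}}\qquad\text{and}\qquad p_1(-x)\sim\sqrt{\frac{x}{2\pi}}\;\e^{-x^3/6}.
\end{equation}
Moreover, differentiating \eqref{airy} gives the crude bound $p_1'(-x)=O(x^3\e^{-x^3/12})$.

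\begin{lemma}\label{identities}
For all $u\in\R$,
\begin{align}
\int_0^\infty\big(p_1(u-y)-p_1(u)\big)\frac{dy}{\sqrt{2\pi y^3}}&=u\,p_1(u),\label{id1}\\
\int_0^\infty p_1(u-y)\frac{dy}{\sqrt{2\pi y}}&=u^2p_1(u)-2p_1'(u).\label{id2}
\end{align}
\end{lemma}

Fractional equations of this kind are well known for stable densities. In particular, \eqref{id1} is the density form of the Stein identity for infinitely divisible laws \cite[Theorem 3.1]{AH}.

\begin{proof}
All four expressions are continuous in $u$, so it suffices to compare their two-sided Laplace transforms for $\lambda>0$. Since
\begin{equation}\label{gamma}
\int_0^\infty(1-\e^{-\lambda y})\frac{dy}{\sqrt{2\pi y^3}}=\sqrt{2\lambda}
\qquad\text{and}\qquad
\int_0^\infty\e^{-\lambda y}\frac{dy}{\sqrt{2\pi y}}=\frac1{\sqrt{2\lambda}},
\end{equation}
the two identities become $-\sqrt{2\lambda}\,\Phi=-\Phi'$ and $\Phi/\sqrt{2\lambda}=\Phi''-2\lambda\Phi$. Both follow from \eqref{laplace}. Fubini's theorem applies in \eqref{id1} because
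$$\int_\R\e^{-\lambda u}|p_1(u-y)-p_1(u)|\,du\leq\frac{1-\e^{-\lambda y}}{\lambda}\int_\R\e^{-\lambda u}|p_1'(u)|\,du ,$$
and the last integral is finite.
\end{proof}

\subsection{Martingales associated with $X_p$}

From now on we write $X$ for $X_p$. For $\delta\in[-1,1]$ and $t\geq0$, set
$$h_\delta(u):=\frac{p_1(u+\delta)}{p_1(u)},\qquad
M_\delta(t):=\frac{h_\delta(t-X(t))}{h_\delta(-X(0))}\exp\Big(-\delta\int_0^t\big(s-(1-p)X(s)\big)ds-\frac{\delta^2t}{2}\Big).$$
This is the usual exponential martingale attached to a positive function of a Markov process (see e.g.\ \cite{PR}). The function $h_\delta$ is chosen so that the exponent is explicit.

\begin{proposition}\label{martingale}
The process $M_\delta$ is a positive local martingale started from $1$. In particular, $\PP(\sup_{t\geq0}M_\delta(t)\geq a)\leq1/a$ for all $a>0$, and $M_\delta$ is almost surely bounded.
\end{proposition}

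\begin{proof}
Write $h=h_\delta$, $u=t-x$ and $\rho(u,y)=p_1(u-y)/p_1(u)$. Since $h(u-y)\rho(u,y)=h(u)\rho(u+\delta,y)$, we have
\begin{multline}\label{jump}
\big(h(u-y)-h(u)\big)\,\mathbf n_p(t,x,dy)\\
=h(u)\big(\rho(u+\delta,y)-\rho(u,y)\big)\Big(\frac{1}{2\sqrt{2\pi y}}+\frac{px}{\sqrt{2\pi y^3}}\Big)dy .
\end{multline}
We integrate in $y$, using Lemma \ref{identities} at $u+\delta$ and at $u$. The result is
$$h(u)\Big(\frac{(u+\delta)^2-u^2}{2}-\frac{h'(u)}{h(u)}+px\delta\Big).$$
Hence, with $\kappa(t,x):=\delta(t-(1-p)x)+\delta^2/2$,
$$h'(u)+\int_0^\infty\big(h(u-y)-h(u)\big)\,\mathbf n_p(t,x,dy)=\kappa(t,x)\,h(u).$$
By \eqref{tails} and the smoothness of $p_1$, we have $|\rho(u+\delta,y)-\rho(u,y)|\leq Cy\e^{-y}$ locally uniformly in $u$. The total variation of the measure \eqref{jump} is thus locally bounded in $(t,x)$, and we may compensate the jumps of $H(t):=h(t-X(t))$. This shows that $H(t)-H(0)-\int_0^t\kappa(s,X(s))H(s)\,ds$ is a local martingale. By integration by parts, so is
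$$M_\delta(t)=\frac{H(t)}{H(0)}\exp\Big(-\int_0^t\kappa(s,X(s))\,ds\Big).$$
The last claim is the maximal inequality for positive supermartingales.
\end{proof}

\section{The case $p>0$}\label{sec:pos}

Let $p\in(0,1]$, and define for $t\geq 0$
$$W(t):=\max(X(t)-t,0),\qquad R(t):=W(t)^2-t^2+2(1-p)\int_0^tX(s)\,ds .$$
The quantity $R$ would vanish if $X(t)$ were exactly $(1+p)t$. We first deduce from the boundedness of the processes $M_\delta$ that $R$ is small. A deterministic argument then gives the theorem.

\subsection{$R(t)$ is negligible compared with $t$}

\begin{proposition}\label{Rsmall}
Almost surely, $W(t)=O(t)$ and $R(t)=o(t)$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
By \eqref{tails}, $\log h_\delta(u)$ tends to $0$ as $u\to+\infty$, and equals $\frac16((u+\delta)^3-u^3)+o(1)$ as $u\to-\infty$, uniformly in $|\delta|\leq1$. By continuity, with $w=\max(-u,0)$,
$$2\log h_\delta(u)=\delta w^2-\delta^2w+O(1)\qquad\text{uniformly in }u\in\R,\ |\delta|\leq1 .$$
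Therefore
\begin{equation}\label{logM}
2\log M_\delta(t)=\delta R(t)-\delta^2\big(W(t)+t\big)+O(1),
\end{equation}
where the bound on the error depends only on $X(0)$. Apply Proposition \ref{martingale} with $\delta=\pm1/k$. Almost surely, for every integer $k\geq1$ there is a finite $K_k$ such that
$$|R(t)|\leq\frac{W(t)+t}{k}+K_k\qquad\text{for all }t\geq0 .$$
It follows that
\begin{equation}\label{Ro}
R(t)=o\big(W(t)+t\big).
\end{equation}
Since $p\leq1$ and $X\geq0$, we have $R(t)\geq W(t)^2-t^2$, so \eqref{Ro} gives $W(t)\leq t+o(1)$. Using \eqref{Ro} again, $R(t)=o(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $Z(t):=X(t)-(1+p)t$ and $R^*(t):=\sup_{0\leq s\leq t}|R(s)|$. By Proposition \ref{Rsmall}, $R^*(t)=o(t)$ almost surely. We have
\begin{equation}\label{split}
R(t)=\big(W(t)^2-p^2t^2\big)+B(t),\qquad\text{where}\quad B(t):=2(1-p)\int_0^tZ(s)\,ds .
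\end{equation}
Since $W(t)-pt=\max(Z(t),-pt)$ and $p>0$, the term $W(t)^2-p^2t^2$ has the same sign as $Z(t)$ for $t>0$.

We claim that $|B(t)|\leq R^*(t)$ for every $t$. Suppose that $B(t)>R^*(t)$. As $B$ is continuous and $B(0)=0$, there is a last time $t_0<t$ at which $B(t_0)=R^*(t)$. On $(t_0,t]$ we have $B>R$, hence $Z<0$ by \eqref{split}. So $B(t)\leq B(t_0)$, a contradiction. The case $B(t)<-R^*(t)$ is excluded in the same way, with all signs reversed.

By \eqref{split} and the claim, $|W(t)^2-p^2t^2|\leq2R^*(t)$. Dividing by $W(t)+pt\geq pt$ gives
\begin{equation}\label{final}
\big|\max(Z(t),-pt)\big|\leq\frac{2R^*(t)}{pt}\xrightarrow[t\to+\infty]{}0 ,
\end{equation}
and so $Z(t)\to0$.
\end{proof}

\section{The case $p=0$}\label{sec:zero}

Set $g(x):=p_1(-x)$. By \eqref{kernel}, $Y(t)=X_0(t)-t$ is a homogeneous Markov process: it decreases at unit speed, and jumps from $x$ to $x+y$ at rate $\frac{g(x+y)}{g(x)}\frac{dy}{2\sqrt{2\pi y}}$. By \eqref{id2}, its total jump rate at $x$ is
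\begin{equation}\label{rate}
r(x)=\frac{x^2}{2}+\frac{g'(x)}{g(x)} .
\end{equation}
For $x\geq1$, \eqref{tails} gives $g(x+y)/g(x)\leq C\sqrt{1+y}\,\e^{-y^3/6}$, so $r$ is bounded on every half-line $[a,\infty)$. As $Y(t)\geq Y(0)-t$, the process makes finitely many jumps in finite time, from any starting point $x\in\R$. We write $\PP_x$ for its law and $(P_t)$ for its semigroup. We first compute $\PP_x$, and then use the formula to check the hypotheses of Harris' theorem.

\subsection{Law of the trajectory and invariant measure}

Consider the paths $\xi(s)=-s+\sum_{i:s_i\leq s}y_i$ on $[0,t]$, where $k\geq0$, $0<s_1<\dots<s_k<t$ and $y_1,\dots,y_k>0$. Let $\Lambda_t$ be the $\sigma$-finite measure which gives mass $1$ to the path without jumps, and equals $\prod_{i=1}^k\frac{ds_i\,dy_i}{2\sqrt{2\pi y_i}}$ on paths with $k$ jumps. Summing over $k$ and using \eqref{gamma}, we get for every positive continuous function $\varphi$
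\begin{equation}\label{expo}
\int\exp\Big(-\frac12\sum_i\varphi(s_i)y_i\Big)\Lambda_t(d\xi)=\exp\Big(\int_0^t\frac{ds}{2\sqrt{\varphi(s)}}\Big).
\end{equation}

\begin{lemma}\label{path}
For $x\in\R$, $t>0$ and measurable $f\geq0$,
\begin{equation}\label{FK}
P_tf(x)=\frac1{g(x)}\int(fg)\big(x+\xi(t)\big)\exp\Big(-\frac12\int_0^t(x+\xi(s))^2ds\Big)\Lambda_t(d\xi).
\end{equation}
\end{lemma}

\begin{proof}
Write $\omega=x+\xi$. By the description of $Y$, the law of $(Y(s)-x)_{0\leq s\leq t}$ under $\PP_x$ has density
$$\prod_i\frac{g(\omega(s_i))}{g(\omega(s_i-))}\;\exp\Big(-\int_0^tr(\omega(s))\,ds\Big)$$
with respect to $\Lambda_t$. Insert \eqref{rate}. Between jumps, $-(g'/g)(\omega(s))$ is the derivative of $\log g(\omega(s))$, so the factors involving $g$ telescope to $g(\omega(t))/g(x)$.
\end{proof}

\begin{lemma}\label{invariant}
The measure $\mu$ of \eqref{mu} is an invariant probability measure for $(P_t)$.
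\end{lemma}

\begin{proof}
By stable scaling, $\int p_1(x)p_1(-x)\,dx=(p_1*p_1)(0)=2^{-2/3}p_1(0)$, so $\mu$ has mass $1$. Invariance follows by time reversal. By \eqref{FK}, with $\omega=x+\xi$,
$$\int P_tf\,d\mu=\frac{2^{2/3}}{p_1(0)}\iint f(\omega(t))\,\Big[g(-\omega(0))\,g(\omega(t))\,\e^{-\frac12\int_0^t\omega(s)^2ds}\Big]\,dx\,\Lambda_t(d\xi).$$
Replace each jump $(s_i,y_i)$ by $(t-s_i,y_i)$, and $x$ by $-x-\xi(t)$. This preserves $dx\,\Lambda_t(d\xi)$, and turns $\omega$ into $s\mapsto-\omega(t-s)$ outside the jump times. The bracket is unchanged, while $f(\omega(t))$ becomes $f(-\omega(0))$. Hence
$$\int P_tf\,d\mu=\int f(-x)\,P_t1(x)\,\mu(dx)=\int f\,d\mu,$$
since $P_t1=1$ and $\mu$ is symmetric.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We use Harris' theorem in the following form \cite[Theorem 1.2]{HM}. Let $P$ be a Markov kernel, and $V\geq0$ a finite function with $PV\leq\frac12V+K$ for some $K>0$. Suppose that there are $\alpha>0$ and a probability measure $\nu$ such that $P(x,\cdot)\geq\alpha\nu$ whenever $V(x)\leq5K$. Then $P$ has a unique invariant probability measure $\pi$, and $\|P^n(x,\cdot)-\pi\|_{\TV}\leq C(1+V(x))\e^{-\gamma n}$ for some $C,\gamma>0$ and all $x,n$.

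We take
$$V(x):=\frac{\e^{-x/2}}{g(x)} .$$
This function is continuous, and by \eqref{tails} it tends to $+\infty$ as $|x|\to\infty$.

\begin{lemma}\label{harris}
\begin{enumerate}
\item[(i)] There is $K>0$ such that $P_1V\leq\frac12V+K$.
\item[(ii)] For every $a>0$ there is $\alpha>0$ such that $P_1(x,dz)\geq\alpha\mathbf 1_{[a,a+1]}(z)\,dz$ whenever $|x|\leq a$.
\item[(iii)] We have $\E[V(X_0(0))]<\infty$.
\end{enumerate}
\end{lemma}

Part (iii) serves only to pass from a fixed starting point to the random one $Y(0)=X_0(0)$.

\begin{proof}[Proof of Theorem \ref{thm2}]
The sublevel sets of $V$ are bounded, so by (i) and (ii) Harris' theorem applies to $P_1$. By Lemma \ref{invariant}, the unique invariant probability measure is $\mu$. Since the total variation distance to $\mu$ is non-increasing in time, we get
$$\|P_t(x,\cdot)-\mu\|_{\TV}\leq C\big(1+V(x)\big)\e^{-\gamma t}\qquad\text{for all }x\in\R,\ t\geq0 .$$
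By (iii), this bound can be integrated against the law of $Y(0)$.

For recurrence, let $\mu(A)>0$, and let $E$ be the event that $Y(n)\in A$ for infinitely many integers $n\geq0$. For every $x$ we have $\PP_x(E)\geq\lim_nP_n(x,A)=\mu(A)$. By the Markov property and L\'evy's zero-one law, $\mathbf 1_E=\lim_n\PP_{Y(n)}(E)>0$ almost surely, from any starting point. So $Y$ is Harris recurrent, and it is positive because $\mu$ is finite.

Finally, by \eqref{tails} the density of $\mu$ is equivalent to a constant times $x^{-2}\e^{-|x|^3/6}$ as $|x|\to\infty$, which gives the tail bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{harris}]
(i) By \eqref{FK},
$$\frac{P_1V(x)}{V(x)}=\int\exp\Big(-\frac12\int_0^1(x+\xi(s))^2ds\Big)\,\e^{-\xi(1)/2}\Lambda_1(d\xi).$$
The measure $\e^{-\xi(1)/2}\Lambda_1(d\xi)$ has total mass $\e$, by \eqref{expo} with $\varphi=1$. So the ratio is at most $\e$, and it tends to $0$ as $|x|\to\infty$ by dominated convergence. As $V$ is locally bounded, (i) follows.

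(ii) In \eqref{FK}, keep only the paths with one jump and with endpoint $z=x-1+y_1\in[a,a+1]$. For these, $y_1\in[1,2a+2]$ and $|x+\xi|\leq a+2$ on $[0,1]$. Their weight with respect to $ds_1\,dz$ is therefore bounded below by a positive constant depending only on $a$.

(iii) Let $T\geq1$, $x\in[0,1]$ and $\omega(s)=T+x+\xi(s)$ for $s\in[0,T]$. Then $\omega(T)\geq\sum_iy_i$ and $\omega(s)^2\geq(T+x-s)^2+2(T-s)\sum_{i:s_i\leq s}y_i$, so
$$\omega(T)+\int_0^T\omega(s)^2ds\geq\frac{(T+x)^3-1}{3}+\sum_i\big(1+(T-s_i)^2\big)y_i .$$
By \eqref{FK} and \eqref{expo},
$$P_TV(T+x)\leq\frac{\e^{(1-(T+x)^3)/6}}{g(T+x)}\,\exp\Big(\int_0^T\frac{ds}{2\sqrt{1+s^2}}\Big).$$
The first factor is $O(T^{-1/2})$ by \eqref{tails}, and the second is $O(T^{1/2})$. Since $Y(-T)=T+X_0(-T)$, the Markov property at time $-T$ shows that $\E[V(X_0(0))\mathbf 1_{X_0(-T)\leq1}]$ is bounded in $T$. As $X_0(-T)$ decreases to $0$, monotone convergence gives (iii).
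\end{proof}

\section{Complements to Theorem \ref{thm1}}\label{sec:compl}

Taking $\delta$ along a geometric sequence, as in the classical proof of the law of the iterated logarithm, gives a rate of convergence.

\begin{corollary}
For $p\in(0,1]$, almost surely, $X_p(t)-(1+p)t=O\big(\sqrt{\log\log t/t}\,\big)$ as $t\to+\infty$.
\end{corollary}

\begin{proof}
By Proposition \ref{martingale} and the Borel--Cantelli lemma, almost surely $\sup_tM_{\pm2^{-k}}(t)\leq k^2$ for all large $k$. By \eqref{logM}, for all large $k$ and all $t\geq0$,
$$|R(t)|\leq2^{-k}\big(W(t)+t\big)+5\cdot2^k\log k .$$
Recall that $W(t)=O(t)$, and choose $2^k$ within a factor $2$ of $\sqrt{t/\log\log t}$. This gives $R(t)=O(\sqrt{t\log\log t})$, hence the same bound for $R^*(t)$. We conclude with \eqref{final}.
\end{proof}

The graph is only defined for $p\leq1$, but the kernel \eqref{kernel} makes sense for every $p>0$, and the convergence persists.

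\begin{proposition}
Let $p>1$, and let $(X(t))_{t\geq0}$ be a non-negative c\`adl\`ag pure jump process with kernel \eqref{kernel}. Then $X(t)-(1+p)t\to0$ almost surely.
\end{proposition}

\begin{proof}
The proof of \eqref{Ro} did not use $p\leq1$. Since $X$ is non-decreasing, $\int_0^tX(s)\,ds\leq t(W(t)+t)$, so \eqref{Ro} gives $W(t)\leq(2p-1)t+o(1)$. Hence $R(t)=o(t)$, that is,
$$W(t)^2=t^2+2(p-1)\int_0^tX(s)\,ds+o(t).$$
In particular, $W(t)>0$ and $X(t)=W(t)+t$ for large $t$. The finite number $\ell:=\liminf W(t)/t$ thus satisfies $\ell^2\geq1+(p-1)(1+\ell)$, which forces $\ell\geq p$. So $W(t)+pt\geq(2p-1)t$ for large $t$.

Put $A(t):=\int_0^tZ(s)\,ds$ and $\theta:=\frac{2p-2}{2p-1}<1$. For large $t$, \eqref{split} reads $Z(t)(W(t)+pt)=2(p-1)A(t)+o(t)$, so
$$|Z(t)|\leq\theta\,\frac{|A(t)|}{t}+o(1).$$
Therefore $(t^{-\theta}|A(t)|)'\leq o(t^{-\theta})$ almost everywhere. Integrating gives $A(t)=o(t)$, and then $Z(t)\to0$.
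\end{proof}

\end{document}
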